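\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\qed}{\hfill\rule{1.5mm}{2mm}\par\vspace{0.1in}}
\newenvironment{proof}{\par\noindent{\bf Proof:}}{\qed}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\MON}{\mathrm{MON}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{Pricing Perfect Complements:\\
Existence and Efficiency from One Identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We revisit Cournot's game in which two sellers price goods that are useful
only together. Babaioff, Blumrosen and Nisan (2017) proved that the game has
a pure equilibrium with positive sales, and gave tight bounds on the loss of
welfare and revenue in its best equilibrium.

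We give a short proof of these results. Existence, the upper bounds and the
matching lower bounds all follow from a single identity. The proof also yields
the exact worst-case loss for every vector of demands.
\end{abstract}

\section{Introduction}

This paper concerns two firms whose customers need one unit from each of them,
as when a product is covered by two patents with different owners. The firms
post prices $p$ and $q$, each sells the quantity $\D(p+q)$, and production is
free. Cournot \cite{Cou38} introduced the game and noticed that separate
ownership pushes the total price above the monopoly price, hurting buyers and
sellers alike. There are even \emph{trivial} equilibria, with prices so high
that trade stops. Two questions arise: {\em Must there be an equilibrium with
trade? How much is lost in the best one?}

Babaioff, Blumrosen and Nisan \cite{BBN17} answered both. Their bounds depend
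on the number $n$ of distinct buyer values, and on the ratio $D$ of the largest
demand to the smallest positive demand.

\begin{theorem}[{\cite[Theorems 1.1 and 1.2]{BBN17}}]
\label{thm:main}
Every instance has a non-trivial pure Nash equilibrium. The revenue of the best
equilibrium is within a factor $O(\min\{2^n,\sqrt D\})$ of both the optimal
welfare and the monopolist revenue. For welfare as well as for revenue, a loss
of $\Omega(2^n)$ occurs for every $n$, and a loss of $\Omega(\sqrt D)$ occurs
with integer demands and $D=n$.
\end{theorem}

Their proof finds an equilibrium by a process that alternates best responses
with averaging of the prices, and it tracks the revenue along this process,
once for each of the two bounds. The $\sqrt D$ bound on welfare also uses a
reduction to unit demands and a dyadic partition of the values. Tightness is
shown by two constructions, each with its own equilibrium analysis.

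We replace these steps by one comparison. Keeping the demands
$d_1<\cdots<d_n$, we define \emph{reference values} for which the even split of
every value is an equilibrium. We scale them until they lie above the true
values and touch them at some level. The even split at that level is then an
equilibrium of the true market, since it pays the same in both markets and no
deviation pays more in the true one. The welfare of the reference market is a
telescoping sum, which gives the upper bounds. Lowering all reference values by
$\epsilon$ leaves only the equilibria with the least trade, which gives the
lower bounds. The outcome is the following exact form of
Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:exact}
For demands $0<d_1<\cdots<d_n$, let
\[
G=\prod_{i=2}^n\frac{2d_i}{d_{i-1}+d_i}.
\]
Every instance with these demands has a non-trivial pure Nash equilibrium whose
revenue is at least $1/G$ of the monopolist revenue and at least $1/(2G-1)$ of
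the optimal welfare. For each vector of demands, both fractions are the best
possible.
\end{theorem}

Each factor of $G$ is at most $2$ and at most $\sqrt{d_i/d_{i-1}}$, and this
accounts for the two terms in Theorem~\ref{thm:main}. Our proof uses no outside
results. The paper \cite{BBN17} also contains separate results on
best-response dynamics, which we do not treat.

\vspace{2mm}
\noindent\textbf{More related work.}
The closest precedent for the reference market is in \cite{BBN17} itself. For
geometrically growing demands it is the instance of their Theorem~4.4, an
example about dynamics from random prices, and their $\Omega(2^n)$ lower bound
uses a perturbation of that instance. What we add is that such a market can be
defined for all demands, and that comparing with it proves existence and the
upper bounds. Extremal demand curves defined by a seller's indifference are a
familiar tool. Examples are the equal-revenue markets used by Bergemann, Brooks
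and Morris \cite{BBM15}, and the curves with which Condorelli and Szentes
\cite{CS22} characterize the attainable surplus in quantity competition.

Existence alone can also be approached by classical methods, because without
costs the game is formally Cournot's quantity game \cite{Son68}. Roberts and
Sonnenschein \cite{RS76} treat the symmetric quantity game through a
monotonicity property of best responses, and Amir and Gama \cite{AG25} study
existence and uniqueness for perfect complements. The ordinal potential of
Monderer and Shapley \cite{MS96} becomes $pq\,\D(p+q)$ here, and its maximizer
is a non-trivial equilibrium. That equilibrium, however, satisfies no bound in
terms of $n$ alone.\footnote{With values $(1,\epsilon)$ and demands
$(1,1/(2\epsilon^2))$ for small $\epsilon$, the maximizer is $(1/2,1/2)$. Its
revenue is $1$, while a monopolist earns $1/(2\epsilon)$.}

\vspace{2mm}
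Section~\ref{sec:model} sets up the notation. Section~\ref{sec:existence}
introduces the reference market and finds an equilibrium, and
Section~\ref{sec:quality} derives the upper and lower bounds.

\section{Model and Preliminaries}
\label{sec:model}

\noindent\textbf{Values and Demands:}
An instance $(\vec v,\vec d)$ consists of values $v_1>\cdots>v_n>0$ and demands
$0<d_1<\cdots<d_n$, where $n\ge2$. Put $d_0=0$ and $D=d_n/d_1$. The demand at a
total price $z\le v_1$ is $\D(z)=\max\{d_i : v_i\ge z\}$, and $\D(z)=0$ for
$z>v_1$. At total price $z$ the \emph{revenue} is $z\D(z)$ and the
\emph{welfare} is $\sum_{i:\,v_i\ge z}v_i(d_i-d_{i-1})$. Their maxima over $z$
are the monopolist revenue and the optimal welfare,
\[
\MON(\vec v)=\max_i v_id_i,
\qquad
\OPT(\vec v)=\sum_{i=1}^n v_i(d_i-d_{i-1}).
\]
For fixed demands, both are continuous and non-decreasing in the values.

\vspace{2mm}
\noindent\textbf{Prices and Equilibria:}
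At prices $p,q\ge0$ the sellers earn $p\D(p+q)$ and $q\D(p+q)$. The pair is an
\emph{equilibrium} if neither seller gains by changing only her own price, and
it is \emph{non-trivial} if $\D(p+q)>0$. A \emph{best} equilibrium is one with
the lowest total price.

\vspace{2mm}
We need two elementary facts. Both appear in \cite{BBN17}, and we include their
proofs.

\begin{observation}
\label{obs:basic}
(a) Against a price $x\le v_1$, the most a seller can earn is
$\max_i\,(v_i-x)d_i$. The total price of a non-trivial equilibrium is one of
the values.

(b) A best equilibrium has the largest revenue and the largest welfare of all
equilibria.
\end{observation}
\begin{proof}
(a) If the total price is below $v_1$ and is not a value, a seller strictly
gains by raising it to the next value, as the demand stays the same. Terms with
$v_i<x$ are negative and do not affect the maximum.

(b) Consider an equilibrium with total price $z$, and let $w>z$. Neither seller
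gains by adding $w-z$ to her price. Summing these two inequalities gives
$z\D(z)\ge(2w-z)\D(w)\ge w\D(w)$. Welfare is non-increasing in the total price
by definition.
\end{proof}

\section{Existence of a Non-Trivial Equilibrium}
\label{sec:existence}

In this section we locate an equilibrium by comparing the given market with a
second market that has the same demands. Call positive numbers
$u_1,\dots,u_n$ \emph{reference values} if
\begin{equation}
\label{eq:ref}
u_{i-1}d_{i-1}=u_i\cdot\frac{d_{i-1}+d_i}{2}
\qquad(2\le i\le n).
\end{equation}
This determines them up to a common factor, and it implies $u_1>\cdots>u_n$.
Substituting \eqref{eq:ref} for $u_{i-1}d_{i-1}$ gives the identity on which
everything rests: for all real $x$ and $2\le i\le n$,
\begin{equation}
\label{eq:key}
(u_i-x)d_i-(u_{i-1}-x)d_{i-1}=\Big(\frac{u_i}{2}-x\Big)(d_i-d_{i-1}).
\end{equation}
In words, a seller in the reference market prefers level $i$ to level $i-1$
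exactly when her rival charges less than $u_i/2$.

\begin{proposition}
\label{prop:touch}
Given an instance $(\vec v,\vec d)$, scale the reference values so that
$\max_i v_i/u_i=1$, and let $k$ attain the maximum. Then $(v_k/2,v_k/2)$ is a
non-trivial equilibrium.
\end{proposition}
\begin{proof}
Let $x=v_k/2=u_k/2$. The right side of \eqref{eq:key} is non-negative for
$i\le k$ and negative for $i>k$, so $(u_i-x)d_i$ is maximized at $i=k$. Hence,
for every $i$,
\[
(v_i-x)d_i\le(u_i-x)d_i\le(u_k-x)d_k=x\,\D(2x).
\]
By Observation~\ref{obs:basic}(a), the price $x$ is a best response to itself.
The quantity sold is $d_k>0$.
\end{proof}

\section{Revenue and Welfare of the Best Equilibrium}
\label{sec:quality}

We now bound the loss in the best equilibrium from both sides, starting with
the two benchmarks in the reference market. At $x=0$, identity \eqref{eq:key}
reads
\[
u_i(d_i-d_{i-1})=2(u_id_i-u_{i-1}d_{i-1})\qquad(2\le i\le n).
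\]
So the revenues $u_id_i$ increase with $i$, and the optimal welfare telescopes
to $2u_nd_n-u_1d_1$. By \eqref{eq:ref}, the ratio of $u_id_i$ to
$u_{i-1}d_{i-1}$ is $2d_i/(d_{i-1}+d_i)$, so $u_nd_n=G\,u_1d_1$. Therefore
\begin{equation}
\label{eq:bench}
\MON(\vec u)=G\,u_1d_1,
\qquad
\OPT(\vec u)=(2G-1)\,u_1d_1.
\end{equation}

\begin{theorem}[Upper bounds]
\label{thm:upper}
In every instance, the revenue $R$ of the best equilibrium satisfies
$\MON(\vec v)\le GR$ and $\OPT(\vec v)\le(2G-1)R$. Moreover,
$G\le\min\{2^{n-1},\sqrt D\}$.
\end{theorem}
\begin{proof}
Take $\vec u$ and $k$ as in Proposition~\ref{prop:touch}. By
Observation~\ref{obs:basic}(b), $R\ge v_kd_k=u_kd_k\ge u_1d_1$. Since
$v_i\le u_i$ for all $i$, the first two claims follow from \eqref{eq:bench}.
Finally, the factor $2d_i/(d_{i-1}+d_i)$ of $G$ is at most $2$, and it is at
most $\sqrt{d_i/d_{i-1}}$ because $d_{i-1}+d_i\ge2\sqrt{d_{i-1}d_i}$.
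Multiplying over $i$ gives the last claim.
\end{proof}

A small shift of the reference values shows that nothing was lost in this
argument.

\begin{theorem}[Lower bounds]
\label{thm:lower}
Fix demands $\vec d$ and reference values $\vec u$, and let $v_i=u_i-\epsilon$
for all $i$, where $0<\epsilon<u_n$. Every non-trivial equilibrium of
$(\vec v,\vec d)$ has revenue and welfare equal to $R=v_1d_1$. As
$\epsilon\to0$, we have $\MON(\vec v)/R\to G$ and $\OPT(\vec v)/R\to2G-1$.
\end{theorem}
\begin{proof}
Suppose that $p\le q$ and $p+q=v_i$ with $i\ge2$. Then $x=q+\epsilon$ exceeds
$u_i/2$, so \eqref{eq:key} gives
\[
(v_i-q)d_i<(v_{i-1}-q)d_{i-1}.
\]
Thus the seller who charges $p$ gains by moving to $v_{i-1}-q$. By
Observation~\ref{obs:basic}(a), every non-trivial equilibrium has total price
$v_1$. The limits follow from \eqref{eq:bench} by continuity.
\end{proof}

This proves Theorem~\ref{thm:exact}. To finish the proof of
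Theorem~\ref{thm:main}, apply Theorem~\ref{thm:lower} to two vectors of
demands.
\begin{itemize}
\item If $d_i=t^{i-1}$ with $t>1$, then $G=\big(\frac{2t}{t+1}\big)^{n-1}$,
which tends to $2^{n-1}$ as $t\to\infty$. This gives the loss $\Omega(2^n)$.
\item If $d_i=i$, then $D=n$, and the loss is $\Omega(\sqrt D)$ because
\[
G^2=\prod_{i=2}^n\frac{(2i)^2}{(2i-1)^2}
\ge\prod_{i=2}^n\frac{2i+1}{2i-1}=\frac{2D+1}{3}.
\]
\end{itemize}
As in \cite[Theorem 5.2]{BBN17}, these examples show tightness in each
parameter separately. Appendix~\ref{app:joint} records the exact worst case
when $n$ and $D$ are both prescribed.

\appendix

\section{Prescribing Both Parameters}
\label{app:joint}

The following consequence is not needed for Theorem~\ref{thm:main}.

\begin{proposition}
Fix $n\ge2$ and $D>1$, and let $R$ denote the revenue of the best equilibrium.
Over all instances with these parameters, the suprema of $\MON(\vec v)/R$ and
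$\OPT(\vec v)/R$ are $G^*$ and $2G^*-1$, where
\[
G^*=\left(\frac{2}{1+D^{-1/(n-1)}}\right)^{n-1}.
\]
\end{proposition}
\begin{proof}
By Theorems~\ref{thm:upper} and~\ref{thm:lower}, it suffices to maximize
$G=2^{n-1}/\prod_{i=2}^n(1+d_{i-1}/d_i)$. The ratios $d_{i-1}/d_i$ have product
$1/D$. Since $s\mapsto\log(1+e^s)$ is convex, the denominator is smallest when
they all equal $D^{-1/(n-1)}$.
\end{proof}

\end{document}
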